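\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
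\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\tD}{{}^{t}\!D}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}

\title[Higher Chow groups and refined unramified homology]{Higher Chow groups with arbitrary coefficients and refined unramified homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every separated scheme of finite type over a field or an excellent Dedekind domain, and for arbitrary coefficients, the higher cycle class map fits into a long exact sequence whose third term is refined unramified homology. Over a field this was proved by Kok and Zhou for finite coefficients prime to the characteristic, and by Alexandrou and Schreieder for smooth schemes. The target of the class map is a Borel--Moore version of Lichtenbaum cohomology, which we construct on singular schemes without inverting residue characteristics. We show that it has proper pushforwards, and that it cannot be replaced by the \'etale hypercohomology of Bloch's complex.
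\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schreieder's refined unramified cohomology \cite{Sch23} controls the kernel and cokernel of the cycle class map on Chow groups. Kok and Zhou \cite[Theorem 1.1]{KZ24} extended this to higher Chow groups. For a quasi-projective equi-dimensional scheme $X$ over a field, and $M=\Z/m$ with $m$ invertible in that field, they constructed a long exact sequence
\begin{equation}\label{eq-KZ}
\cdots\to\CH^b(X,n;M)\xrightarrow{\cl}H^{2b-n}(X,M(b))\to H^{2b-n}_{b-n-1,\nr}(X,M(b))\to\cdots,
\end{equation}
whose middle term is \'etale Borel--Moore homology. Alexandrou and Schreieder \cite[Corollaries 1.3 and 1.4]{AS24} then allowed every $m$, as well as integral coefficients, provided that $X$ is smooth over a perfect field. Their middle term is Lichtenbaum cohomology.

These results allow either singularities or $p$-torsion in characteristic $p$. One would like to have both, and to treat arithmetic schemes, on which often no integer $m>1$ is invertible. The first difficulty is to find the middle term. The usual \'etale Borel--Moore motivic homology inverts the characteristic. Cisinski and D\'eglise suggested using the \'etale hypercohomology of Bloch's complex instead (\cite[Remark 7.1.4]{CD16}, see also \cite[Section 6]{Tot25}), but we shall see that the sequence is false for that theory. Cohomology with supports in a smooth scheme depends on the ambient scheme, because purity fails for logarithmic de Rham--Witt sheaves.

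We construct intrinsic groups $H_i(X,A(r))$, which we call \emph{Lichtenbaum Borel--Moore homology} (Definition \ref{def-homology}). For these the sequence holds with no condition on the singularities or the coefficients.

\begin{thm}[= Theorem \ref{thm-main}]\label{thm-intro}
Let $B$ be the spectrum of a field or of an excellent Dedekind domain, and let $X$ be a separated $B$-scheme of finite type. For every abelian group $A$ and every $r\in\Z$ there is a canonical long exact sequence
\begin{multline}\label{eq-main}
\cdots\to\CH_r(X,n;A)\xrightarrow{\cl}H_{2r+n}(X,A(r))\xrightarrow{\rm restr.}H^{r+n+1,\nr}_{2r+n}(X,A(r))\\
\xrightarrow{\theta}\CH_r(X,n-1;A)\to\cdots.
\end{multline}
It has the following properties.
\begin{enumerate}[\rm(i)]
\item If $A=\Z/m$ with $m$ invertible on $X$, then $H_i(X,A(r))$ is \'etale Borel--Moore homology and $\cl$ is Bloch's class map.
\item If $X$ is smooth of relative dimension $d\geq r$, then $H_i(X,A(r))$ is the Lichtenbaum cohomology $H^{2d-i}_{\et}(X,A(d-r))$ and $\cl$ is the change of topology.
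\item If $A$ is torsion, then $H_i(-,A(r))$ satisfies \'etale descent, and \eqref{eq-main} is compatible with proper pushforward. It is compatible with pullback along a flat morphism of pure relative dimension if the morphism is a local complete intersection, or its target is smooth, or we are in case {\rm(i)}.
\end{enumerate}
\end{thm}

Here cycles are indexed by dimension, and the third term is the refined unramified homology associated with $H_*$. For $r=\dim X-b$ over a field, it is the third term of \eqref{eq-KZ}. So (i) and (ii) give back the sequences of \cite{KZ24} and \cite{AS24}. The main new case is that of singular schemes with coefficients involving a residue characteristic. The theory used there is the smallest possible one, in the sense of Remark \ref{rem-minimal}. We also obtain a version whose terms involve no new theory.

\begin{cor}[= Corollary \ref{cor-supports}]
Let $X$ be closed in a smooth $B$-scheme $Y$ of relative dimension $d\geq r$. For every $A$, the sequence \eqref{eq-main} is also exact if $H_i(X,A(r))$ is replaced by $H^{2d-i}_X(Y_{\et},A(d-r))$ and the third term is formed from these groups.
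\end{cor}

Other consequences are a Beilinson--Lichtenbaum theorem for singular schemes at all primes, and an extension to such schemes of Kahn's sequence for cycles of codimension two (Corollary \ref{cor-integral}). Our last result explains why a new middle term is needed.

\begin{prop}[= Proposition \ref{prop-counter}]
In every characteristic $p>0$ there is a projective threefold with a single singular point for which \eqref{eq-main}, with $A=\Z/p$, is false when $H_*$ is replaced by the \'etale hypercohomology of Bloch's complex.
\end{prop}

The proof reduces \eqref{eq-main} to a bound on local cohomology, by the argument of \cite[Section 3]{AS24}. On smooth schemes this bound essentially follows from work of Geisser \cite{Gei04} and Sato \cite{Sat07}. On a singular scheme we embed locally in a smooth one, and keep only the part of the cohomology with supports that is generated by cycles. We prove that this part is independent of the embedding and rigid enough to be glued. The construction is modelled on the intermediate extension of \cite{BBD82} and uses Gabber's perverse t-structure \cite{Gab04}. The idea of determining morphisms by their restriction to the locus where $p$ is invertible comes from \cite{Sat07}.

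\subsection{Notations and Conventions}
\begin{itemize}
\item The base $B$ is as in Theorem \ref{thm-intro}. Apart from points and localizations, schemes are separated and of finite type over $B$. Smooth means smooth over $B$ of pure relative dimension.
\item For $x\in X$ over $s\in B$, put $\delta(x)=\operatorname{trdeg}(\kappa(x)/\kappa(s))-\dim\mathcal O_{B,s}$. Over a field this is $\dim\overline{\{x\}}$. On a smooth scheme of relative dimension $d$ it is $d-\operatorname{codim}(x)$. Let $F^jX=\{x\mid\delta(x)\geq j\}$.
\item We fix $r\in\Z$ and put $t(x)=-r-\delta(x)$.
\item Derived categories are $\infty$-categories, graded cohomologically, and $i^!$ is derived. We write $i_x^*$ and $i_x^!$ for the stalk and costalk on $x_{\et}$, $\bar x$ for a separable closure of $x$, and $\epsilon\colon X_{\et}\to X_{\Zar}$ for the change of topology.
\item Given a prime $p$, let $i_0\colon X_0\to X$ be the locus $p=0$ and $X^\circ$ its complement. Restriction to $X^\circ$ is written $K\mapsto K^\circ$.
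\end{itemize}

\section{Cycle Complexes}

In this section we recall the properties of Bloch's complex that will be used, and we bound its local \'etale cohomology on smooth schemes.

\subsection{Higher Chow Groups}
Let $z_r(X,n)$ be the group of cycles on $X\times\Delta^n$ of $\delta$-dimension $r+n$ that meet all faces properly. Then $\cZ_X=z_r(-,\bullet)[2r]$ is a complex of torsion-free \'etale sheaves, with proper pushforwards and flat pullbacks. We put
\[
\CH_r(X,n;A)=H^{-2r-n}(X_{\Zar},\cZ_X\otimes A).
\]
If $Y$ is smooth of relative dimension $d$, then $\cZ_Y=\Z(d-r)[2d]$, where $\Z(b)$ is the motivic complex (zero for $b<0$). Likewise a point $x$ carries the complex $\cZ_x=\Z(\delta(x)-r)[2\delta(x)]$. Its complex of sections $\cZ(x)$ lies in $D^{\leq t(x)}$.

\begin{thm}\label{thm-known}\leavevmode
\begin{enumerate}[\rm(a)]
\item For a closed immersion $i\colon Z\to X$, the map $\cZ_Z\to i^!\cZ_X$ is an isomorphism on the Zariski site. In particular $R\Gamma_x(X_{\Zar},\cZ_X)=\cZ(x)$. If $B$ is local, the global sections of $\cZ_X$ compute its Zariski hypercohomology.
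\item Let $Y$ be smooth or the spectrum of a field, and let $b\geq0$. Then $\Z/m(b)\cong\tau^{\leq b}R\epsilon_*\Z/m(b)$ on $Y_{\Zar}$. Where $m$ is invertible, $\Z/m(b)\cong\mu_m^{\otimes b}$ on $Y_{\et}$.
\item If moreover $p=0$ on $Y$, then $\Z/p^s(b)\cong W_s\Omega^b_{Y,\log}[-b]$. Each sheaf $R^q\epsilon_*W_s\Omega^b_{Y,\log}$ has a Gersten resolution, whose $c$-th term is a sum of constant sheaves on the closures of the points of codimension $c$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 1.7]{Lev01}; see also \cite[Section 3]{Gei04}. Part (b) combines \cite{Voe11,GL00,GL01} with \cite[Theorem 1.2]{Gei04}. The resolutions in (c) are due to Gros--Suwa \cite{GS88} and Shiho \cite{Shi07}. The isomorphism in (c) is proved in \cite{GL00} for fields and for smooth schemes over perfect fields. In general, (a), (b) and the case of fields show that $\Z/p^s(b)$ is concentrated in degree $b$. There it is the kernel of the tame symbols on $K^M_b(\kappa(Y))/p^s$, which is $W_s\Omega^b_{Y,\log}$ by \cite{Shi07}.

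\emph{Until the end of Section \ref{sec-construction} we fix a prime $p$.} Let $T=\Q_p/\Z_p$ and let $\cM_X=\cZ_X\otimes T$, regarded on $X_{\et}$. It is bounded below by Theorem \ref{thm-known}.

\subsection{Higher Cycle Class Map away from $p$}
Let $a\colon X^\circ\to B^\circ$ be the structure map, and put $D_X=a^!T(-r)$. This complex computes the \'etale Borel--Moore homology of $X^\circ$. It has trace maps for proper morphisms and pullbacks for flat ones \cite[XVIII]{SGA4}.

\begin{prop}\label{prop-away}
There is a class map $\cl^\circ\colon\cM_X^\circ\to D_X$, compatible with proper pushforward and flat pullback. It is an isomorphism if $X$ is smooth of relative dimension $\geq r$. For every $x\in X^\circ$, the cone of $\cZ(x)\otimes T\to R\Gamma_x(X_{\et},D_X)$ lies in $D^{>t(x)}$.
\end{prop}

\begin{proof}
We recall the construction, which goes back to \cite[Section 4]{Blo86}. For $U$ \'etale over $X^\circ$, let $\Phi_n$ be the family of closed subsets of $U\times\Delta^n$ that meet each $k$-dimensional face in $\delta$-dimension $\leq r+k$. The complex $R\Gamma_{\Phi_n}(U\times\Delta^n,D_X)$ computes Borel--Moore homology of these subsets. So it has no cohomology below degree $-2r$, and fundamental classes identify its cohomology in that degree with $z_r(U,n)\otimes T$. Forgetting supports gives a map of simplicial objects
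\[
z_r(U,\bullet)\otimes T[2r]\to R\Gamma(U\times\Delta^\bullet,D_X)\xleftarrow{\ \sim\ }R\Gamma(U,D_X).
\]
Its totalization is $\cl^\circ$. The compatibilities are those of fundamental classes.

By compatibility with $\overline{\{x\}}\to X$, the map at $x$ is Bloch's class map for $\kappa(x)$, with target $R\Gamma(x_{\et},T(\delta(x)-r))[2\delta(x)]$. It is bijective in degrees $\leq t(x)$ by \cite{GL01,Voe11}; in negative weight both sides vanish in those degrees. This proves the last claim. For smooth $X$, Theorem \ref{thm-known}(b) shows that $\cl^\circ$ is, up to shift, a map of ind-locally constant sheaves. It is bijective at the generic points, hence everywhere.
\end{proof}

\subsection{Purity at $p$}
For $x\in X_0$, Theorem \ref{thm-known}(c) gives $\cM_x=\nu_x[-t(x)]$, where
\[
\nu_x=\varinjlim_sW_s\Omega^{\delta(x)-r}_{x,\log}.
\]
Pushforward of cycles from $\overline{\{x\}}$ gives a \emph{Gysin map} $\nu_x[-t(x)]\to i_x^!\cM_X$.

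In mixed characteristic with perfect residue fields, the next statement is the purity property T3 of \cite[Theorem 1.1.1]{Sat07}. We give a proof that covers all residue fields and uses the Gysin map just defined.

\begin{prop}\label{prop-purity}
Let $Y$ be smooth of relative dimension $d\geq r$, and let $y\in Y_0$. The cone of $\nu_y[-t(y)]\to i_y^!\cM_Y$ lies in $D^{>t(y)}$.
\end{prop}

\begin{proof}
Let $b=d-r$ and let $c$ be the codimension of $y$. By d\'evissage, it suffices to show that the cone of $\Z/p(b-c)[-2c]\to i_y^!\Z/p(b)$ lies in $D^{>b+c}$.

Suppose that $p=0$ on $B$. By Theorem \ref{thm-known}(a) and (b), the stalk of this cone is the colimit of $R\Gamma_v(V_{\Zar},\tau^{>b}R\epsilon_*\Z/p(b))$ over the \'etale neighbourhoods $(V,v)$ of $y$. By (c), the cohomology sheaves of the truncation have local cohomology at $v$ only in degree $c$. This gives the bound.

Otherwise $B$ has mixed characteristic, and we may assume it is local. Let $j\colon Y^\circ\to Y$ be the generic fibre, and let $C$ be the cone of $\Z/p(b-1)[-2]\to i_0^!\Z/p(b)$. By the first case, applied to $Y_0$, it suffices to show that $i_y^!C\in D^{>b+c}$.

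Compare the Zariski and \'etale localization triangles on a strict localization of $Y$. They show that the stalk of $C[1]$ is the cone of the change of topology on the generic fibre of that localization. So $C\in D^{\geq b+2}$ by Theorem \ref{thm-known}(b). Since $\Z/p(b)\in D^{\leq b}$ and $\Z/p(b-1)[-2]\in D^{\leq b+1}$, we get
\[
\cH^{q+1}(C)=i_0^*R^qj_*\mu_p^{\otimes b}\qquad(q\geq b+1).
\]
It remains to show that $i_y^!$ takes these sheaves into $D^{\geq c-1}$.

We may assume that $B$ is strictly henselian and, by formal base change \cite{Fuj95}, complete. Adjoining $\mu_p$ is then an extension of degree prime to $p$ that does not change the residue field. So our sheaf is a direct summand of $i_0^*R^qj_*\mu_p^{\otimes q}$, formed over this extension. By \cite[Corollary 1.4.1]{BK86}, the latter has a finite filtration whose graded pieces are sums of sheaves $\Omega^k_{\log}$, $\Omega^k$ and $d\Omega^{k-1}$ of absolute differential forms on $Y_0$.

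The sheaves $\Omega^k$, $d\Omega^{k-1}$ and $\Omega^k/d\Omega^{k-1}$ are flat quasi-coherent modules via Frobenius. Indeed, they are locally free on smooth $\mathbb F_p$-schemes, and $Y_0$ is a limit of such schemes. As $\mathcal O_{Y_0,y}$ is regular of dimension $c-1$, their costalks at $y$ lie in degree $c-1$. Finally, $\Omega^k_{\log}$ is the kernel of the Artin--Schreier surjection $\Omega^k\to\Omega^k/d\Omega^{k-1}$, so its costalk lies in $D^{\geq c-1}$ as well.
\end{proof}

\section{Lichtenbaum Borel--Moore Homology}\label{sec-construction}

In this section we attach to every scheme $X$ an \'etale complex $\cE_X$ that extends $D_X$ and satisfies the bound of Proposition \ref{prop-purity}. We then establish its functoriality. All complexes here are bounded below \'etale complexes with $p$-primary torsion cohomology.

\subsection{Marked Complexes}
The function $t$ is bounded and increases under specialization. By \cite{Gab04}, the categories
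\begin{align*}
\tD^{\leq0}&=\{K\mid i_x^*K\in D^{\leq t(x)}\text{ for all }x\in X_0\},\\
\tD^{\geq0}&=\{K\mid i_x^!K\in D^{\geq t(x)}\text{ for all }x\in X_0\}
\end{align*}
form a t-structure on $X_0$; no constructibility is required. For a complex $F$ on $X$ and $x\in X_0$, put $S_x(F)=\cH^{t(x)}(i_x^!F)$.

\begin{define}
A \emph{marking} of $F$ consists of a diagram $\nu_x\leftarrow G_x\to S_x(F)$ of sheaves on $x_{\et}$ for each $x\in X_0$. It is \emph{standard} if the left arrows are identities.
\begin{enumerate}[(a)]
\item A marked complex $F$ is \emph{generated} if $i_0^*F\in\tD^{\leq0}$ and the maps $G_x\to S_x(F)\to\cH^{t(x)}(i_x^*F)$ are surjective.
\item A complex $E$ with a standard marking is \emph{pure} if $i_0^!E\in\tD^{\geq0}$ and the maps $\nu_x\to S_x(E)$ are bijective.
\item Let $F$ be marked and let $E$ have a standard marking. A morphism $F\to E$ is \emph{marked} if, for each $x$, the two resulting maps $G_x\to S_x(E)$ agree.
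\end{enumerate}
\end{define}

The Gysin maps give $\cM_X$ a standard marking. It is generated: localization filters its stalk at $\bar x$ by the complexes $\cZ(z)\otimes T$, for the points $z$ of the strict localization, and $t(z)<t(x)$ unless $z=\bar x$. If $X$ is smooth of relative dimension $\geq r$, then $\cM_X$ is also pure, by Proposition \ref{prop-purity}.

\begin{lem}\label{lem-rigid}
Let $F$ be generated. Let $E$ have a standard marking, with $i_0^!E\in\tD^{\geq0}$. For any $\phi^\circ\colon F^\circ\to E^\circ$, the space of marked extensions $F\to E$ of $\phi^\circ$ is empty or contractible. It is non-empty if it is so locally on $X$.
\end{lem}

\begin{proof}
The space of all extensions is empty or a torsor under $\mathrm{Map}(i_0^*F,i_0^!E)$. By hypothesis, this mapping space is the discrete group $\mathrm{Hom}({}^tH^0i_0^*F,{}^tH^0i_0^!E)$. Let $\chi$ be a non-zero element, with image $I$ in the heart. Choose $x$ with $i_x^*I\neq0$ and $\delta(x)$ maximal. Then $I$ vanishes at all proper generizations of $x$. So $i_x^!I=i_x^*I$, and this is a non-zero sheaf placed in degree $t(x)$. As $i_x^*$ is right exact and $i_x^!$ is left exact, the map $G_x\to S_x(E)$ induced by $\chi$ factors as
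\[
G_x\twoheadrightarrow\cH^{t(x)}(i_x^*F)\twoheadrightarrow\cH^{t(x)}(i_x^*I)=S_x(I)\hookrightarrow S_x(E).
\]
It is therefore non-zero, and two marked extensions cannot differ by $\chi$.

The marked extensions over varying open subsets form a sheaf of empty or contractible spaces. Such a sheaf has a global section if it has sections locally.
\end{proof}

\begin{lem}\label{lem-core}\leavevmode
\begin{enumerate}[\rm(a)]
\item A marked morphism between pure generated complexes is an isomorphism if it is one over $X^\circ$.
\item Let $E$ be pure and let $c\colon\cM_X\to E$ be marked. There are a pure generated complex $E^\flat$ and a marked morphism $E^\flat\to E$ that is an isomorphism over $X^\circ$. Every marked morphism from a generated complex to $E$ lifts to a marked morphism to $E^\flat$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The cone is supported on $X_0$. The morphism is surjective on each $\cH^{t(x)}i_x^*$, so the cone lies in $\tD^{\leq-1}$. It is injective on each $S_x$, so the cone lies in $\tD^{\geq0}$. Hence the cone is zero.

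(b) Put
\[
C={}^t\tau^{\geq0}\,i_0^*\cone(c),\qquad E^\flat=\fib(E\to i_{0*}C).
\]
Then $c$ lifts to $c^\flat\colon\cM_X\to E^\flat$, which we use to mark $E^\flat$. We have $i_0^*\cone(c^\flat)={}^t\tau^{\leq-1}i_0^*\cone(c)$. Since $\cM_X$ is generated, so is $E^\flat$.

As $C\in\tD^{\geq0}$, we have $i_0^!E^\flat\in\tD^{\geq0}$, and $S_x(E^\flat)\to S_x(E)$ is injective. The composite $\nu_x\to S_x(E^\flat)\to S_x(E)$ is bijective, so both maps are. Thus $E^\flat$ is pure, and $S_x(E)\to S_x(C)$ is zero.

Let $F\to E$ be marked, with $F$ generated. Give $i_{0*}C$ the standard marking in which all maps $\nu_x\to S_x(C)$ are zero. The composite $F\to i_{0*}C$ and the zero morphism are both marked, so they agree by Lemma \ref{lem-rigid}. Hence $F\to E$ lifts to $E^\flat$. The lift is marked because $S_x(E^\flat)=S_x(E)$.
\end{proof}

\subsection{Construction of the Complex}
An \emph{embedding} is a closed immersion $i\colon U\to Y$, with $U$ open in $X$ and $Y$ smooth of relative dimension $\geq r$. Put $\cD_{U,Y}=i^!\cM_Y$, and mark it by the Gysin map $\cM_U\to\cD_{U,Y}$. It is pure by Proposition \ref{prop-purity}. Proposition \ref{prop-away} identifies $\cD_{U,Y}^\circ$ with $D_U$, in such a way that the Gysin map restricts to $\cl^\circ$.

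\begin{thm}\label{thm-E}
Up to contractible choice, there is a unique pure generated complex $\cE_X$ with an isomorphism $\cE_X^\circ\cong D_X$ such that:
\begin{enumerate}[\rm(a)]
\item for every embedding $U\to Y$, the identity of $D_U$ extends to a marked morphism $\cE_X|_U\to\cD_{U,Y}$.
\end{enumerate}
It has the following further properties.
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{1}
\item Let $F$ be generated and let $\phi^\circ\colon F^\circ\to D_X$. Suppose that $X$ is covered by embeddings $U\to Y$ for which $\phi^\circ$ extends to a marked morphism $F|_U\to\cD_{U,Y}$. Then $\phi^\circ$ has a unique marked extension $F\to\cE_X$.
\item The map $\cl^\circ$ has a unique marked extension $\cl\colon\cM_X\to\cE_X$. This is an isomorphism if $X$ is smooth of relative dimension $\geq r$.
\end{enumerate}
\end{thm}

\begin{proof}
We first compare two embeddings $U\to Y_1$ and $U\to Y_2$ with $Y_1,Y_2$ affine. Choose closed immersions $Y_k\subset\A^{N_k}$. Extend $U\to\A^{N_2}$ to $Y_1$, and extend $U\to\A^{N_1}$ to $Y_2$. The graphs give closed immersions of $Y_1$ and $Y_2$ into $Y_3=\A^{N_1+N_2}$ that agree on $U$. The Gysin maps $\cD_{U,Y_k}\to\cD_{U,Y_3}$ are marked and extend the identity of $D_U$. By Lemma \ref{lem-core} they induce isomorphisms
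\[
\cD_{U,Y_1}^\flat\cong\cD_{U,Y_3}^\flat\cong\cD_{U,Y_2}^\flat.
\]

Call a \emph{model} a pure generated complex $E$, with an isomorphism $E^\circ\cong D_X$, that is locally isomorphic to some $\cD^\flat_{U,Y}$ compatibly with these structures. By the comparison above, any two models are locally isomorphic. By Lemmas \ref{lem-rigid} and \ref{lem-core}(a), the space of isomorphisms between them is contractible. So the models on varying open subsets form a sheaf of empty or contractible spaces. It is non-empty on affine open subsets. Hence there is a unique model $\cE_X$ on $X$.

For every embedding, $\cE_X|_U$ is locally isomorphic to $\cD^\flat_{U,Y}$. So (a) and (b) follow from Lemmas \ref{lem-core}(b) and \ref{lem-rigid}. Conversely, a pure generated complex satisfying (a) is a model, by Lemma \ref{lem-core}. For (c), apply (b) to the Gysin maps $\cM_U\to\cD_{U,Y}$. In the smooth case $\cM_X$ is pure and generated, so Lemma \ref{lem-core}(a) applies.
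\end{proof}

\begin{rem}\label{rem-minimal}
Let $E$ be any pure complex with a marked morphism from $\cM_X$ and an isomorphism $E^\circ\cong D_X$, and suppose that it admits Gysin maps as in (a). Then $E^\flat\cong\cE_X$ by the uniqueness in the theorem. So the identity of $D_X$ has a unique marked extension $\cE_X\to E$. In this sense $\cE_X$ is initial among the pure extensions of the known theories.
\end{rem}

\subsection{Proper Pushforward}
For a proper morphism $f$, we write $f^!$ for the right adjoint of $Rf_*$. More generally it is the right adjoint of $Rf_!$, so it commutes with restriction to open subsets of the source \cite[XVIII]{SGA4}.

\begin{lem}\label{lem-cd}
Let $f\colon X'\to X$ be proper and let $x\in X_0$. If a complex $K$ on the fibre $X'_x$ satisfies $i_z^*K\in D^{\leq t(z)}$ for all $z$, then $R\Gamma(X'_{\bar x},K)\in D^{\leq t(x)}$. Consequently $i_0^!f^!\cE_X\in\tD^{\geq0}$.
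\end{lem}

\begin{proof}
We have $t(z)=t(x)-\dim\overline{\{z\}}$, with the closure taken in the fibre. So $\cH^k(K)$ is a filtered colimit of sheaves supported in dimension $\leq t(x)-k$. A proper scheme of dimension $e$ over a separably closed field of characteristic $p$ has $p$-cohomological dimension $\leq e$ \cite[X, 5.2]{SGA4}. This proves the first claim. By proper base change, $Rf_*$ is therefore right t-exact over $X_0$, and its right adjoint is left t-exact.
\end{proof}

Below, $P$ denotes a finite product of projective spaces over $B$, and $\sigma$ a section of it.

\begin{lem}\label{lem-pb}
Let $Y$ be smooth of relative dimension $d\geq r$, with projection $\pi\colon P\times Y\to Y$. The trace over $Y^\circ$ extends to a morphism $\tr\colon R\pi_*\cM_{P\times Y}\to\cM_Y$ with $\tr\circ\sigma_*=\id$. Moreover, for any scheme $X$ and $x\in X_0$, the complex $R\Gamma((P_{\bar x})_{\et},\cM)$ lies in $D^{\leq t(x)}$, and $\sigma_*$ identifies its cohomology in degree $t(x)$ with $\nu_{\bar x}$.
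\end{lem}

\begin{proof}
Let $N$ be the relative dimension of $P$. In characteristic $p$, we use the projective bundle formula for logarithmic de Rham--Witt sheaves (\cite{Gro85}, \cite[Theorem 9.1.1]{BL22}). It shows that $R^k\pi_*W_s\Omega^{b+N}_{\log}=0$ for $k>N$, and that the Gysin map of $\sigma$ identifies $W_s\Omega^b_{\log}$ with $R^N\pi_*W_s\Omega^{b+N}_{\log}$. This proves the second claim. It also proves the first when $p=0$ on $B$.

In mixed characteristic, the \'etale complexes $\Z/p^s(b)$ on smooth schemes are the syntomic complexes, compatibly with their identification with $\mu_{p^s}^{\otimes b}$ away from $p$ (\cite[Theorem 1.3]{Gei04}, \cite[Theorem 1.8]{BM23}). These satisfy the projective bundle formula \cite[Theorem 9.1.1]{BL22}, and projection to the top summand gives $\tr$. The morphism $\tr\circ\sigma_*$ is the identity over $Y^\circ$. For $y\in Y_0$, the stalk of $\cM_Y$ lies in degrees $\leq-r-d<t(y)$. So $\cM_Y$ is generated for the marking with $G_y=0$, and Lemma \ref{lem-rigid} gives $\tr\circ\sigma_*=\id$.
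\end{proof}

For $f\colon X'\to X$ proper, let $f_*\cM_{X'}$ be the termwise direct image. By Theorem \ref{thm-known}(a), it computes the higher Chow groups of $X'$ on the Zariski site. By localization, its stalk at $\bar x$ lies in $D^{\leq t(x)}$, and the cohomology in degree $t(x)$ is generated by the groups $\nu_z$ for the closed points $z$ of $X'_{\bar x}$.

Call a morphism $Rf_*\cE_{X'}\to\cE_X$ \emph{good} if it restricts to the trace over $X^\circ$ and is compatible, via $\cl$, with the pushforward of cycles $f_*\cM_{X'}\to\cM_X$. Composites of good morphisms are good.

\begin{prop}\label{prop-push}
One can attach to every proper morphism $f\colon X'\to X$ a good morphism $f_*\colon Rf_*\cE_{X'}\to\cE_X$, compatibly with composition.
\end{prop}

\begin{proof}
\emph{Step 1: elementary morphisms.} Call $f$ elementary if it has the form $P\times Z\to Z\subset X$, with $Z$ closed. We claim that there is then exactly one good morphism.

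Mark $f_*\cM$ and $Rf_*\cE$ using $\sigma$ at the points of $Z_0$, and with $G_x=0$ elsewhere. The first complex is generated, by the description above and the projective bundle formula for higher Chow groups over $\bar x$. For the second, let $x\in Z_0$ and consider the map $\cM_{P_x}\to\cE|_{P_x}$ induced by $\cl$. Both sides are generated by the sheaves $\nu_z$, so its cone has stalks in $D^{<t(z)}$. By Lemma \ref{lem-cd}, the cone has cohomology on $P_{\bar x}$ only in degrees $<t(x)$. Lemma \ref{lem-pb} and proper base change now show that $Rf_*\cE$ is generated.

Given an embedding $i\colon U\to Y$, Theorem \ref{thm-E}(a) for $P\times Z$ and Lemma \ref{lem-pb} give a marked morphism
\[
(Rf_*\cE)|_U\to i^!R\pi_*\cM_{P\times Y}\xrightarrow{\tr}i^!\cM_Y
\]
that extends the trace. Theorem \ref{thm-E}(b) gives a marked extension $f_*\colon Rf_*\cE\to\cE_X$. It is good, because the two maps $f_*\cM\to\cE_X$ to be compared are marked and agree over $X^\circ$. Conversely, every good morphism is marked, and hence equals $f_*$.

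\emph{Step 2: projective morphisms.} Let $f=\pi g$, where $g\colon X'\to P\times X$ is a closed immersion, and put $f_*=\pi_*g_*$. The usual argument shows that this is independent of the factorization. Let $g'\colon X'\to P'\times X$ be another one. It gives a section $\gamma$ of the projection $q'\colon P'\times X'\to X'$. Put $h=(1\times g)\gamma$, and let $q\colon P'\times P\times X\to P\times X$ be the projection. The morphisms $h$, $\pi q$, $q(1\times g)=gq'$ and $q'\gamma=\id$ are elementary. So Step 1 gives
\[
(\pi q)_*h_*=\pi_*q_*(1\times g)_*\gamma_*=\pi_*g_*q'_*\gamma_*=\pi_*g_*.
\]
The left side is symmetric in the two factorizations. Commuting a closed immersion with a projection in the same way proves compatibility with composition. These maps also commute with restriction to open subsets of $X$.

\emph{Step 3: proper morphisms.} Let $h\colon U\to V$ be a morphism of affine schemes. Factor it as an open immersion $U\subset\overline U$ followed by a projective morphism. Restricting the adjoint of the pushforward to $U$ gives a morphism $\tau_h\colon\cE_U\to h^!\cE_V$. Any two choices of $\overline U$ are dominated by a third, through projective morphisms that are isomorphisms over $U$. So by Step 2, $\tau_h$ is independent of the choice, and is compatible with composition and with shrinking $U$ and $V$.

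For $f$ proper, these morphisms define $\cE_{X'}\to f^!\cE_X$ locally on $X'$. They agree on overlaps, so they induce a standard marking of $f^!\cE_X$. Over the locus where $p$ is invertible they are the canonical isomorphism $D_{X'}\cong f^!D_X$. By Lemmas \ref{lem-cd} and \ref{lem-rigid} they glue. Let $f_*$ be the adjoint of the glued morphism. By Lemma \ref{lem-rigid}, agreement with Step 2 and compatibility with composition can be tested locally on the source, where they hold.

It remains to see that $f_*$ is good. Mark $f_*\cM_{X'}$ by letting $G_x$ be the sum of the direct images of $\nu_z$, for $z$ closed in $X'_x$, mapped to $\nu_x$ by the norms. It is then generated. Each $\overline{\{z\}}\to X$ is finite over an affine neighbourhood of $x$, and so is covered by Step 2. Hence both maps $f_*\cM_{X'}\to\cE_X$ are marked, and they agree by Lemma \ref{lem-rigid}.
\end{proof}

\subsection{Flat Pullback}
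Here we show the index $r$ in the notation.

\begin{prop}\label{prop-pull}
Let $f\colon X'\to X$ be flat of pure relative dimension $e$. Suppose that $f$ is a local complete intersection, or that $X$ is smooth, or that $X=X^\circ$. There is a unique morphism $f^*\cE_X(r)[2e]\to\cE_{X'}(r+e)$ that extends the pullback on $D_X$ and is compatible with the pullback of cycles. It is an isomorphism if $f$ is \'etale.
\end{prop}

\begin{proof}
Let $x'\in X'_0$ lie over $x$. The stalks of $f^*\cE_X(r)[2e]$ and $f^*\cM_X(r)[2e]$ at $x'$ lie in degrees $\leq-r-\delta(x)-2e$. This number is at most $-(r+e)-\delta(x')$, with equality exactly when $x'$ is generic in its fibre. At such a point, let $G_{x'}$ be the pullback of $\nu_x$. It maps to $\nu_{x'}$ by flat pullback of cycles along $X'_x\to x$, and to $S_{x'}$ of both complexes by base change. Put $G_{x'}=0$ elsewhere. Then both complexes are generated.

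The case $X=X^\circ$ is Proposition \ref{prop-away}. In the other cases, $f$ is locally the base change of a flat morphism $g\colon W\to Y$ of relative dimension $e$ along an embedding $i\colon U\to Y$. For a complete intersection, lift the equations; for smooth $X$, take the product with an affine space. Write $i'\colon U'\to W$ for the base change of $i$, and choose an embedding $k\colon W\to Y'$. Omitting shifts, the composite
\[
f^*\cE_U\to f^*i^!\cM_Y\to i'^!g^*\cM_Y\to i'^!\cM_W\to i'^!k^!\cM_{Y'}=\cD_{U',Y'}
\]
is marked and extends the pullback on $D_U$. Theorem \ref{thm-E}(b) gives the required morphism. Compatibility with cycles and uniqueness follow from Lemma \ref{lem-rigid}, as in Step 1 above. For \'etale $f$ the source is pure and generated, so Lemma \ref{lem-core}(a) applies.
\end{proof}

\section{Long Exact Sequence with Arbitrary Coefficients}

In this section we put the primes together and prove Theorem \ref{thm-intro}. We write $\cE_{X,p}$ for the complex attached to $p$. Since $X$ is Noetherian of finite dimension, Zariski hypercohomology, with or without supports, commutes with direct sums and with $-\otimes^LA$.

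\begin{define}\label{def-homology}
On $X_{\Zar}$, put
\[
\cL_X=\fib\Big(\cZ_X\otimes\Q\to\cZ_X\otimes\Q/\Z\xrightarrow{\cl}\bigoplus_pR\epsilon_*\cE_{X,p}\Big).
\]
It comes with a map $\cl\colon\cZ_X\to\cL_X$. The \emph{Lichtenbaum Borel--Moore homology} of $X$ is
\[
H_i(X,A(r))=H^{-i}(X_{\Zar},\cL_X\otimes^LA).
\]
As in \cite{Sch23,KZ24}, cohomology of $F^jX$ means the colimit over the open subsets containing $F^jX$, and the \emph{refined unramified homology} is
\[
H_i^{j,\nr}(X,A(r))=\im\big(H_i(F^{j-1}X,A(r))\to H_i(F^jX,A(r))\big).
\]
\end{define}

The next lemma is the argument of \cite[Section 3]{AS24}, with Gersten resolutions replaced by bounds on local cohomology.

\begin{lem}\label{lem-formal}
Let $K\to L\to Q$ be an exact triangle on $X_{\Zar}$. Suppose that $R\Gamma_xK\in D^{\leq t(x)}$ and $R\Gamma_xQ\in D^{>t(x)}$ for all $x\in X$. Then for $q=-r-j$ there is a canonical isomorphism
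\[
H^q(X,Q)\cong\im\big(H^q(F^jX,L)\to H^q(F^{j+1}X,L)\big).
\]
It identifies the map $H^q(X,L)\to H^q(X,Q)$ with restriction.
\end{lem}

\begin{proof}
For every complex and every $k$ there is a triangle
\[
\bigoplus_{\delta(x)=k}R\Gamma_x\to R\Gamma(F^kX,-)\to R\Gamma(F^{k+1}X,-).
\]
It follows that $R\Gamma(F^kX,K)\in D^{\leq-r-k}$, and that the fibre of $R\Gamma(X,Q)\to R\Gamma(F^kX,Q)$ lies in $D^{\geq2-r-k}$. Taking $k=j$ and $k=j+1$, we obtain a commutative diagram
\[
\begin{array}{ccccc}
&&H^q(F^jX,L)&\longrightarrow&H^q(F^{j+1}X,L)\\[2pt]
&&\big\downarrow&&\big\downarrow\\[2pt]
H^q(X,Q)&\xrightarrow{\ \sim\ }&H^q(F^jX,Q)&\lhook\joinrel\longrightarrow&H^q(F^{j+1}X,Q).
\end{array}
\]
The left vertical arrow is surjective because $H^{q+1}(F^jX,K)=0$. The right one is injective because $H^q(F^{j+1}X,K)=0$. So the image of the top arrow is $H^q(X,Q)$.
\end{proof}

\begin{thm}\label{thm-main}
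For every scheme $X$, every abelian group $A$ and every $r\in\Z$, there is a canonical long exact sequence \eqref{eq-main}. It has the properties {\rm(i)--(iii)} of Theorem \ref{thm-intro}.
\end{thm}

\begin{proof}
Let $\cQ_p$ be the cone of $\cZ_X\otimes\Q_p/\Z_p\to R\epsilon_*\cE_{X,p}$ on $X_{\Zar}$. We claim that $R\Gamma_x\cQ_p\in D^{>t(x)}$ for every $x$. If $p$ is invertible at $x$, this is Proposition \ref{prop-away}. Otherwise, since $\cl$ is marked, the map on local cohomology factors as
\[
\cZ(x)\otimes\Q_p/\Z_p\to R\Gamma(x_{\et},\nu_x)[-t(x)]\to R\Gamma(x_{\et},i_x^!\cE_{X,p}).
\]
The first arrow has cone in $D^{>t(x)}$ by Theorem \ref{thm-known}(b). The second does because $\cE_{X,p}$ is pure. This proves the claim.

Put $\cQ=\bigoplus_p\cQ_p$. The cone of $\cZ_X\to\cL_X$ is $\cQ[-1]$. So there is an exact triangle
\begin{equation}\label{eq-triangle}
\cZ_X\otimes A\to\cL_X\otimes^LA\to\cQ[-1]\otimes^LA.
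\end{equation}
Tensoring with $A$ lowers degrees by at most one. Hence the local cohomology of the third term at $x$ lies in $D^{>t(x)}$. That of the first term is $\cZ(x)\otimes A\in D^{\leq t(x)}$. Lemma \ref{lem-formal} with $j=r+n$ now identifies the hypercohomology sequence of \eqref{eq-triangle} with \eqref{eq-main}.

If $A$ is torsion, then $\cL_X\otimes^LA=\bigoplus_pR\epsilon_*\cE_{X,p}\otimes^LA[-1]$. For $A=\Z/m$ with $m$ invertible, this is $R\epsilon_*a^!\mu_m^{\otimes-r}$, which proves (i). Property (ii) follows from Theorem \ref{thm-E}(c), because Zariski and \'etale hypercohomology of $\cZ_X\otimes\Q$ agree \cite[Proposition 3.6]{Gei04}.

For (iii), \'etale descent follows from the last statement of Proposition \ref{prop-pull}. Propositions \ref{prop-push} and \ref{prop-pull} give morphisms between the triangles \eqref{eq-triangle}. These induce maps on the cohomology of the sets $F^jX$. Indeed, the image of a closed set of $\delta$-dimension $<j$ under a proper map has $\delta$-dimension $<j$, and its preimage under a flat map of relative dimension $e$ has $\delta$-dimension $<j+e$. The diagram in the proof of Lemma \ref{lem-formal} commutes with these maps. Hence so does \eqref{eq-main}.
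\end{proof}

\begin{cor}\label{cor-supports}
Let $i\colon X\to Y$ be a closed immersion into a smooth scheme of relative dimension $d\geq r$. Then \eqref{eq-main} is exact for the groups $H^{2d-*}_X(Y_{\et},A(d-r))$ and their refined unramified groups.
\end{cor}

\begin{proof}
Apply $i^!$ to the triangle \eqref{eq-triangle} on $Y$. The first term becomes $\cZ_X\otimes A$, by Theorem \ref{thm-known}(a). The second computes the stated groups, by (ii). Local cohomology at the points of $X$ does not change, so Lemma \ref{lem-formal} applies.
\end{proof}

\begin{cor}\label{cor-integral}
Let $d$ be the maximum of $\delta$ on $X$.
\begin{enumerate}[\rm(a)]
\item For every $A$, the map $\cl\colon\CH_r(X,n;A)\to H_{2r+n}(X,A(r))$ is bijective for $n\geq d-r$ and injective for $n=d-r-1$.
\item For $A=\Z$, the third term of \eqref{eq-main} is isomorphic to $H^{r+n+2,\nr}_{2r+n+1}(X,\Q/\Z(r))$. In particular there is an exact sequence
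\[
0\to\CH_{d-2}(X)\to H_{2d-4}(X,\Z(d-2))\to H^{d,\nr}_{2d-3}(X,\Q/\Z(d-2))\to0.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The groups $H^{j,\nr}_*$ vanish for $j>d$, since $F^jX$ is then empty. This gives (a). The third term of \eqref{eq-triangle} is $\cQ[-1]$ for $A=\Z$ and $\cQ$ for $A=\Q/\Z$. This gives the isomorphism in (b). For the short exact sequence take $r=d-2$ and $n=0$, and note that $\CH_r(X,-1)=0$ by localization.
\end{proof}

For a smooth variety over a field, the last sequence is that of Kahn \cite[Theorem 1.1]{Kah96}.

\section{On the Choice of the Middle Term}

In this section we show that the middle term of Theorem \ref{thm-main} cannot be simplified in the obvious way, and we say what remains open.

\begin{prop}\label{prop-counter}
Let $k=\overline{\mathbb F}_p$. Let $S$ be the product of two non-isogenous ordinary elliptic curves over $k$, and let $X$ be a projective cone over $S$. For $r=2$, put $H'_i(U)=H^{-i}(U_{\et},\cZ_U/p)$. Then the restriction map $H'_4(X)\to H'^{\,3,\nr}_4(X)$ is not surjective. Hence there is no exact sequence \eqref{eq-main} for $H'$.
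\end{prop}

\begin{proof}
Since $S$ is ordinary, $H^1(S_{\et},\Omega^1_{\log})$ has dimension $h^{1,1}(S)=4$ over $\mathbb F_p$ \cite[Section 7]{BK86}. The group $\operatorname{Pic}(S)/p$ has dimension $2$. So some class $\alpha\in H^2_{\et}(S,\Z/p(1))$ has non-zero image in $\Br(S)$.

Let $v$ be the vertex. Pull $\alpha$ back to the smooth scheme $X\setminus\{v\}$, which contains $F^2X$. This gives an element of $H'^{\,3,\nr}_4(X)\subset\Br(k(X))[p]$.

Write $k(X)=k(S)(u)$, where $u$ is a coordinate on the generic line of the cone that vanishes at $v$. The generic line gives a morphism $\Spec k(S)[[u]]\to X$. It sends the closed point to $v$ and the generic point to the generic point of $X$. By Hensel's lemma, it lifts to every \'etale neighbourhood $V$ of $v$.

Any class in $H'_4(X)$ comes, on some such $V$, from $\CH_2(V)/p$. It therefore vanishes at the generic points of $V$, and hence in $\Br(k(S)((u)))$. But $\alpha$ does not vanish there, since the maps $\Br(S)\to\Br(k(S))\to\Br(k(S)((u)))$ are injective. So restriction is not surjective. The next term of \eqref{eq-main} would be $\CH_2(X,-1;\Z/p)=0$.
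\end{proof}

\begin{rem}
The failure concerns cycles of positive dimension. Over a perfect field and for $r\leq0$, Geisser \cite{Gei10} proved that Bloch's complex satisfies localization on the \'etale site. In that case $\cD_{U,Y}=\cM_U$, so $\cE_X=\cM_X$.
\end{rem}

\begin{rem}
At a residue characteristic our groups do not satisfy the localization sequence in general, and no theory with property (ii) can. Over $\overline{\mathbb F}_p$, localization for a line in $\PP^2$ would give an exact sequence
\[
H^2_{\et}(\PP^2,\Z/p(1))\to H^2_{\et}(\A^2,\Z/p(1))\to H^1_{\et}(\PP^1,\Z/p)=0.
\]
The first map is zero, because its source is generated by the class of a line. But the middle group is $\Br(\A^2)[p]$, which contains the non-zero class of the Weyl algebra over its centre.
\end{rem}

\begin{rem}
One compatibility that holds for invertible coefficients is not established here in general. At a residue characteristic, we do not know whether $\cE_X$ has pullbacks along flat morphisms that have singular target and are not local complete intersections.
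\end{rem}

\begin{thebibliography}{BBD82}

\bibitem[AS24]{AS24} T.~Alexandrou and S.~Schreieder, \emph{Truncated pushforwards and refined unramified cohomology}, Adv. Math. \textbf{458} (2024); arXiv:2406.07092.

\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BK86]{BK86} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986), 107--152.

\bibitem[BL22]{BL22} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[Blo86]{Blo86} S.~Bloch, \emph{Algebraic cycles and the Beilinson conjectures}, Contemp. Math. \textbf{58} (1986), 65--79.

\bibitem[BM23]{BM23} B.~Bhatt and A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi \textbf{11} (2023), e1.

\bibitem[CD16]{CD16} D.-C.~Cisinski and F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. \textbf{152} (2016), 556--666.

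\bibitem[Fuj95]{Fuj95} K.~Fujiwara, \emph{Theory of tubular neighborhood in \'etale topology}, Duke Math. J. \textbf{80} (1995), 15--57.

\bibitem[Gab04]{Gab04} O.~Gabber, \emph{Notes on some t-structures}, in: Geometric aspects of Dwork theory, de Gruyter, 2004, 711--734.

\bibitem[Gei04]{Gei04} T.~Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. \textbf{248} (2004), 773--794.

\bibitem[Gei10]{Gei10} T.~Geisser, \emph{Duality via cycle complexes}, Ann. of Math. \textbf{172} (2010), 1095--1126.

\bibitem[GL00]{GL00} T.~Geisser and M.~Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. \textbf{139} (2000), 459--493.

\bibitem[GL01]{GL01} T.~Geisser and M.~Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. Reine Angew. Math. \textbf{530} (2001), 55--103.

\bibitem[Gro85]{Gro85} M.~Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21} (1985).

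\bibitem[GS88]{GS88} M.~Gros and N.~Suwa, \emph{La conjecture de Gersten pour les faisceaux de Hodge--Witt logarithmique}, Duke Math. J. \textbf{57} (1988), 615--628.

\bibitem[Kah96]{Kah96} B.~Kahn, \emph{Applications of weight-two motivic cohomology}, Doc. Math. \textbf{1} (1996), 395--416.

\bibitem[KZ24]{KZ24} K.~Kok and L.~Zhou, \emph{Higher Chow groups with finite coefficients and refined unramified cohomology}, Adv. Math. \textbf{458} (2024), 109972; arXiv:2303.05215.

\bibitem[Lev01]{Lev01} M.~Levine, \emph{Techniques of localization in the theory of algebraic cycles}, J. Algebraic Geom. \textbf{10} (2001), 299--363.

\bibitem[Sat07]{Sat07} K.~Sato, \emph{$p$-adic \'etale Tate twists and arithmetic duality}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{40} (2007), 519--588.

\bibitem[Sch23]{Sch23} S.~Schreieder, \emph{Refined unramified cohomology of schemes}, Compos. Math. \textbf{159} (2023), 1466--1530.

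\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. \textbf{305}, Springer, 1973.

\bibitem[Shi07]{Shi07} A.~Shiho, \emph{On logarithmic Hodge--Witt cohomology of regular schemes}, J. Math. Sci. Univ. Tokyo \textbf{14} (2007), 567--635.

\bibitem[Tot25]{Tot25} B.~Totaro, \emph{Chow groups with twisted coefficients}, arXiv:2502.20618.

\bibitem[Voe11]{Voe11} V.~Voevodsky, \emph{On motivic cohomology with $\mathbb Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
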